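# The Phase Transition for Multinomial Logistic Regression in the Many-Class Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the maximum likelihood estimate (MLE) of multinomial logistic regression exists as the number of classes $K$ diverges. Consider $n$ observations with $d$ Gaussian features and bounded signal strength, and let $m$ be the size of the smallest class. Provided $d\gg\log^3(n/m)$, there is a sharp transition at $d=2m\log(n/m)$, whatever the other class sizes and the true coefficients. For equal classes the transition is at $n=Kd/(2\log K)$, so the MLE exists with far fewer observations than parameters. The proof treats the log-likelihood as the semi-dual of an entropic transport problem with a discrete marginal. It combines a pairwise lower bound for this objective with an explicit approximate dual solution. As an application, we show that the likelihood ratio statistic keeps its classical first-order size all the way to the transition.

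## 1 Introduction

Multinomial logistic regression assigns an affine score to each of $K$ classes and turns the scores into probabilities by a softmax. It is the standard model for categorical responses and the last layer of most neural classifiers. Its MLE need not exist. Albert and Anderson [1] showed that existence fails exactly when the sample is linearly separated, completely or quasi-completely.

For two classes, the probability of separation is well understood. Cover [5] showed that random labels cease to be separable at $n=2d$. Candès and Sur [3] found the transition for Gaussian features and any fixed signal strength. The corresponding theory for more classes keeps $K$ fixed while $n$ and $d$ grow proportionally [2, 11, 15]. It does not cover problems in which $K$ is comparable to $d$ or larger, as in language modelling. This raises the following question.

<p align="center"><i>How many observations does the MLE need in order to exist when the number of classes is large?</i></p>

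A parameter count suggests about $Kd$. The answer is smaller by a factor $2\log K$. To first order, the MLE exists as soon as the smallest class can no longer be cut off from the rest by a hyperplane. The many other ways of separating $K$ classes do not move the threshold.

Our starting point is the analysis of semi-discrete entropic optimal transport by Gonzalez and Mena [8]. They write the Hessian of the semi-dual as a sum over pairs of atoms, and bound each pair's weight from below by Jensen's inequality, with no dependence on the dimension. The multinomial log-likelihood is the same functional with the slopes left free. We adapt their pairwise bound to obtain coercivity, and extend it by convexity to slopes of size $\sqrt{\log K}$.

**Contributions.**

- Theorem 1 locates the transition for arbitrary class proportions and allows misspecification. Corollary 1 gives the storage capacity $Kd/(2\log K)$ of a $K$-class linear classifier.
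- Theorem 2 computes the maximal log-likelihood and bounds the estimation error throughout the existence region.
- Propositions 1 and 2 give the lower bounds on the objective behind these results. Their constants do not depend on $K$ or $d$.
- Corollary 2 treats the likelihood ratio statistic and identifies the fitted probabilities in a Gaussian mixture.

**Related work.** For two classes, Gardner [6] computed the capacity of a perceptron with biased outputs by the replica method. The threshold of [3] behaves like $d/n=2\alpha\log(1/\alpha)$ when one class has a small share $\alpha$. The non-existence half of Theorem 1 is a uniform version of that calculation; the existence half is the new part. Chardon, Lerasle and Mourtada [4] give binary finite-sample bounds that are sharp up to constants.

For fixed $K$, Loureiro et al. [11] characterize the transition for Gaussian mixtures through fixed-point equations. Tan and Bellec [15] and Asgari, Montanari and Saeed [2] study the multinomial MLE in the same proportional regime. We know of no earlier rigorous threshold for diverging $K$.

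| Work | Classes | Regime | Existence threshold |
|---|---|---|---|
| Cover [5] | $2$ | random labels | $n=2d$ |
| Candès and Sur [3] | $2$ | $n\asymp d$ | explicit curve |
| Chardon et al. [4] | $2$ | finite sample | up to constants |
| Loureiro et al. [11] | fixed $K$ | $n\asymp d$ | fixed-point equations |
| This paper | any $K$, with $m/n\to0$ | $d\gg\log^3(n/m)$ | $d=2m\log(n/m)$ |

The row estimate in our dual construction (Lemma 3) is a form of Wyner's soft-covering argument [17].

## 2 Problem setup and notation

We observe $x_1,\dots,x_n\in\mathbb R^d$ with labels $y_i\in\{1,\dots,K\}$, and treat the labels as fixed. Class $k$ has size $n_k\ge1$, share $\alpha_k=n_k/n$ and sample mean $a_k$. Put
$$m=\min_k n_k,\qquad \alpha=m/n,\qquad L=\log(1/\alpha).$$

For an affine function $u(x)=b+\theta\cdot x$, let $\|u\|^2=b^2+\|\theta\|^2$. A parameter is a tuple $\ell=(\ell_1,\dots,\ell_K)$ of affine functions. The model and its log-likelihood are
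$$P_\ell(k\mid x)=\frac{\alpha_ke^{\ell_k(x)}}{\sum_l\alpha_le^{\ell_l(x)}},\qquad \mathcal L(\ell)=\sum_{i=1}^n\log P_\ell(y_i\mid x_i).$$
Adding one affine function to every $\ell_k$ changes nothing. We therefore measure parameters by
$$N(\ell)=\sum_k\alpha_k\|\ell_k-\bar\ell\|,\qquad \bar\ell=\sum_k\alpha_k\ell_k .$$
We say that the MLE $\hat\ell$ exists if $\mathcal L$ attains its supremum.

### Many-class Gaussian setup

Let $\gamma=\mathcal N(0,I_d)$. We consider a sequence of problems satisfying two assumptions.

- **(A)** The $x_i$ are independent, and $x_i$ has density $f_{y_i}$ with respect to $\gamma$. Each $\log f_k$ is $B$-Lipschitz, with $B$ fixed.
- **(B)** $\alpha\to0$ and $d/L^3\to\infty$.

Since $\alpha\le1/K$, the first part of (B) is automatic when $K\to\infty$. Assumption (A) covers three standard models.

1. *Gaussian design.* Here $x_i\sim\gamma$, and the labels follow a multinomial logit with arbitrary intercepts and slopes satisfying $\|\theta_k-\theta_l\|\le B$. We condition on the labels. Then $\nabla\log f_k$ is $\theta_k$ minus a convex combination of the $\theta_l$.
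2. *Gaussian mixtures.* Class $k$ has law $\mathcal N(\mu_k,I_d)$ with $\|\mu_k\|\le B$.
3. *Random labels.* Here $f_k\equiv1$.

Existence of the MLE is invariant under invertible affine maps of the features, so the identity covariance is only a normalization.

### The likelihood as a semi-dual

Let $\bar f=\sum_k\alpha_kf_k$ and $p_k=\alpha_kf_k/\bar f$. We call the model *well specified* if $p_k=P_{\ell^*}(k\mid\cdot)$ for some $\ell^*$. This holds in all three examples. For a tuple $h$ of affine functions, define
$$\Phi(h)=\frac1n\sum_{i=1}^n\log\sum_kp_k(x_i)e^{h_k(x_i)}-\sum_k\alpha_kh_k(a_k).$$
In the well-specified case,
$$\mathcal L(\ell^*+h)-\mathcal L(\ell^*)=-n\Phi(h).\tag{1}$$
In general, for a given sample, $\mathcal L(h)+n\Phi(h)$ is bounded in $h$. Hence the MLE exists whenever $\Phi(h)\to\infty$ as $N(h)\to\infty$. If $p_k=\alpha_k$ and the slopes are frozen, $-\Phi$ is the semi-dual of [8] up to a constant, with the intercepts as the discrete potential.

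Fix $\delta\in(0,1)$. Constants $c,C$, and those in $O(\cdot)$, depend only on $B$ and $\delta$. "With high probability" means with probability tending to one. We write
$$\epsilon=L^{3/2}d^{-1/2}+\alpha^{\delta^2/300},$$
which tends to zero under (B).

## 3 Existence and accuracy of the MLE

We begin with the transition.

**Theorem 1.** *Assume (A) and (B). The following hold with high probability.*

*(i) If $d\le2(1-\delta)mL$, the MLE exists.*

*(ii) If $d\ge2(1+\delta)mL$, a hyperplane strictly separates a smallest class from all other observations, and the MLE does not exist.*

*(iii) If $\max_k\alpha_k\to0$ and $d\ge2(1+\delta)n_k\log(1/\alpha_k)$ for every $k$, some affine scores classify every observation correctly.*

For equal classes, (ii) and (iii) have the same threshold. Also, scores that classify every observation correctly rule out an MLE. This gives the many-class analogue of Cover's theorem.

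**Corollary 1.** *Assume (A), equal class sizes, $K\to\infty$ and $d/\log^3K\to\infty$. Put*
$$n_*=\frac{Kd}{2\log K}.$$
*If $n\le(1-\delta)n_*$, then with high probability a linear classifier fits all the labels. If $n\ge(1+\delta)n_*$, then with high probability none does, and the MLE exists.*

The next result describes the fit when it exists. Note that $\epsilon L\to0$ when $d/L^5\to\infty$.

**Theorem 2.** *In the setting of Theorem 1(i), suppose the model is well specified. With high probability,*
$$\left|\frac{\mathcal L(\hat\ell)-\mathcal L(\ell^*)}{n}-\frac{Kd}{2n}\right|\le C\epsilon L,\qquad N(\hat\ell-\ell^*)\le C(\sqrt\eta+\eta),$$
*where $\eta=Kd/n+\epsilon L$.*

### 3.1 High-level strategy

The first ingredient is an $L^1$ counterpart of the Hessian bound in [8, Proposition 2]. We use absolute differences because the objective grows only linearly at infinity.

**Proposition 1.** *In the setting of Theorem 1(i), there is $\kappa=\kappa(B)>0$ such that, with high probability, every $h$ satisfies*
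$$\frac1n\sum_i\sum_{k,l}p_k(x_i)p_l(x_i)\,|h_k(x_i)-h_l(x_i)|\ \ge\ \kappa N(h).$$

Near the threshold, this bound is too weak by itself. The gradient of $\Phi$ at zero has blocks of relative size $\sqrt{d/n_k}$, which can be of order $\sqrt L$. The second ingredient removes that gradient.

**Proposition 2.** *In the setting of Theorem 1(i), there is a constant $C_1$ with the following property. For deterministic $\lambda\in(0,\delta/20]$ and $\tau\in(0,1]$ with $\lambda\tau\ge C_1\epsilon$, with high probability every $h$ satisfies*
$$\Phi(h)\ \ge\ c\lambda\tau N(h)-(1+2\lambda)\frac{Kd}{2n}-\lambda\tau^2-C\epsilon L.$$

*Proof sketch of Theorem 1.* The sample mean of class $k$ is close to its population mean plus a Gaussian error $\nu_k$, with $\|\nu_k\|^2\approx d/n_k$. We reweight the observations of the other classes by an exponential tilt in the direction $\nu_k/(1-\lambda)$, so that they reproduce this error with a small overshoot. If $\|\nu_k\|^2/2<L$ for all $k$, each observation is shared among many classes and receives total weight close to one.

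The overshoot leaves a fraction $\lambda$ of the mass unused. Proposition 1, applied to that fraction, absorbs the remaining errors and gives coercivity. In the other direction, Gordon's inequality separates any class with $\|\nu_k\|^2/2>(1+\delta)\log(1/\alpha_k)$. Full proofs are in the appendix.

## 4 Application: likelihood ratios and nearest-mean classification

With two classes and $n\asymp d$, the likelihood ratio statistic is inflated by a constant factor relative to Wilks' prediction [14]. With many classes, that factor disappears.

**Corollary 2.** *Assume (A), a well-specified model, equal class sizes, $K\to\infty$ and $d/\log^5K\to\infty$. Suppose $(1+\delta)n_*\le n=O(Kd)$.*

*(a) For random labels, $2(\mathcal L(\hat\ell)-\mathcal L(0))/((K-1)d)\to1$ in probability.*

*(b) With high probability, $N(\hat\ell-\ell^*)\ge(\tfrac12-o(1))\sqrt{Kd/n}$.*

*(c) In the Gaussian mixture, let $\ell^{\rm nm}_k(x)=a_k\cdot x-\|a_k\|^2/2$ be the nearest-mean scores. Then, in probability,*
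$$\frac1n\sum_i\mathrm{KL}\big(P_{\hat\ell}(\cdot\mid x_i)\,\big\|\,P_{\ell^{\rm nm}}(\cdot\mid x_i)\big)\to0 .$$

Part (a) explains the constant in $n_*$. The statistic can never exceed $2n\log K$, and its classical value, about $Kd$, reaches this ceiling at $n=n_*$. By (b) and Theorem 2, the MLE is consistent in $N$ exactly when $n/(Kd)\to\infty$. Between $n_*$ and $Kd$, it exists but is inconsistent.

## 5 Conclusion and future work

With many classes and bounded signal, the smallest class decides whether the multinomial MLE exists. For equal classes, the threshold corresponds to half a nat of label entropy per parameter.

The results are first order: they give neither the width of the transition nor a limit law for the likelihood ratio. Our constants grow exponentially in $B^2$, and we expect signals of size $\sqrt{\log K}$ to move the threshold. Non-Gaussian features and dimensions below $\log^3K$ are also left open.

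## A Proofs of main results

### A.1 Preliminaries

Throughout, $Z\sim\gamma$, $\tilde x=(1,x)$ and $\mathbb P_nF=n^{-1}\sum_iF(x_i)$. Inequalities are asserted for all sufficiently late terms of the sequence. We use the following published results.

- **(F1) Gaussian concentration** [7, 16]. If $F$ is $\Lambda$-Lipschitz, then $\mathbb Ee^{s(F(Z)-\mathbb EF(Z))}\le e^{s^2\Lambda^2/2}$. An $n\times d$ standard Gaussian matrix with $d\le n$ has norm at most $3\sqrt n$ with probability at least $1-e^{-n/2}$.
- **(F2) Bernstein's inequality** [7, Theorem 2.10]. If independent $X_i$ satisfy $\sum_i\mathbb E|X_i|^j\le\frac{j!}2vb^{j-2}$ for all $j\ge2$, then $\mathbb P\big(\sum_i(X_i-\mathbb EX_i)\ge\sqrt{2vs}+bs\big)\le e^{-s}$.
- **(F3) The VC inequality** [16, Section 8.3]. Over a class of sets of VC dimension $D$, the expected uniform deviation of empirical frequencies is $O(\sqrt{D/n})$. The symmetrization proof requires only independence.
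- **(F4) Gordon's inequality** [9]. Let $G$ be an $n\times d$ standard Gaussian matrix, $T$ a closed subset of the unit sphere of $\mathbb R^n$, and $\xi\sim\mathcal N(0,I_n)$. With probability at least $1-e^{-s^2/2}$,
$$\min_{z\in T}\|G^\top z\|\ge\sqrt{d-1}-\mathbb E\max_{z\in T}\xi\cdot z-s.$$
- **(F5) Hypercontractivity** [12]. Let $T_\varrho$ be the Ornstein–Uhlenbeck operator with correlation $\varrho$. For $q\ge2$ and $\varrho\le(q-1)^{-1/2}$, it is a contraction from $L^2(\gamma)$ to $L^q(\gamma)$. It multiplies the $L^2$ norm of a centered function by at most $\varrho$.
- **(F6) Föllmer's process** [10, 13]. Let $f$ be a density with respect to $\gamma$ with Lipschitz logarithm, and let $H_s$ be the heat semigroup. The solution of $dX_s=dW_s+\nabla\log H_{1-s}f(X_s)\,ds$ with $X_0=0$ has $X_1\sim f\gamma$.

Under (A), $\log H_sf_k$ is $B$-Lipschitz, so the drift in (F6) is bounded by $B$. We may therefore write
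$$x_i=g_i+v_i,\qquad g_i\sim\gamma,\qquad\|v_i\|\le B,$$
where the pairs $(g_i,v_i)$ are independent, and identically distributed within each class. Let $\mu_k$ be the mean of $f_k\gamma$, so that $\|\mu_k\|\le B$. Put
$$\nu_k=\frac1{n_k}\sum_{i:\,y_i=k}g_i\sim\mathcal N(0,I_d/n_k).$$

If $\log f$ is $B$-Lipschitz, (F1) and Jensen's inequality give
$$\|f(t+Z)\|_{L^4}\le e^{2B^2}\,\mathbb Ef(t+Z)\qquad(t\in\mathbb R^d).\tag{2}$$
They also give $-B^2/2\le\mathbb E\log f(Z)\le0$ when $\mathbb Ef(Z)=1$. This applies to $f_k$ and to $\bar f$. Hence the ratio
$$r_k=p_k/\alpha_k=f_k/\bar f$$
has a $2B$-Lipschitz logarithm, with $|\mathbb E\log r_k(Z)|\le B^2/2$. In particular, $\mathbb E\,r_k(x_i)^{\pm4}\le C$.

Except in the proofs of Theorem 1(ii) and (iii), we assume $d\le2(1-\delta)mL$. Then
$$\frac d{n_k}\le2(1-\delta)L,\qquad\frac dn\le2L\alpha,\qquad K\le\frac1\alpha,\qquad\frac{Kd}n\le2L,\qquad m\to\infty.\tag{3}$$

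**Lemma 1.** *With high probability, for all $k$ and all affine $u$:*

*(a) $\mathbb P_nu^2\le C\|u\|^2$ and $\mathbb P_n(r_k^2+r_k^{-2})\le C$;*

*(b) $\|\nu_k\|^2=(d/n_k)(1+O(\sqrt{L/d}))$, $|\nu_k\cdot\mu_k|\le C\epsilon$ and $\|a_k-\mu_k-\nu_k\|\le C\epsilon$.*

*In particular, $\sum_k\alpha_k\|\nu_k\|^2=Kd/n+O(\epsilon)$.*

*Proof.* The first bound follows from (F1) and $\|v_i\|\le B$. By Chebyshev's inequality, the second fails for some $k$ with probability at most $CK/n\le C/m$.

The first two bounds in (b) are Gaussian tail estimates. For the third, $a_k-\mu_k-\nu_k$ is an average of $n_k$ independent centered vectors of norm at most $2B$. By the bounded differences inequality, its norm is at most $C\sqrt{L/n_k}\le CL/\sqrt d$ with probability at least $1-\alpha^2$. Each bound in (b) thus fails with probability $O(\alpha^2)$, and we take a union bound over $k$. ∎

### A.2 Proof of Proposition 1

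If $\|u\|=1$, the density of $u(Z)$ on $[-1/4,1/4]$ is bounded by an absolute constant. By Cauchy–Schwarz and (2),
$$\mathbb P(|u(x_i)|<s)\le C\sqrt s\qquad(s\le1/4).$$
Choose $s=s(B)$ so that this is at most $1/2$. The sets $\{|u|\ge s\}$ form a class of VC dimension $O(d)$, and $d/n\to0$. By (F3), with high probability every unit $u$ has $|u(x_i)|\ge s$ for at least $n/4$ indices. Hence $(\mathbb P_n|u|^{1/2})^2\ge s\|u\|/16$ for all $u$.

Cauchy–Schwarz and Lemma 1(a) now give, for every pair $k,l$,
$$\mathbb P_n\big(r_kr_l|u|\big)\ge\frac{(\mathbb P_n|u|^{1/2})^2}{\mathbb P_n\big((r_kr_l)^{-1}\big)}\ge\kappa\|u\|.$$
For $u\equiv1$, this is the Jensen step of [8]. Take $u=h_k-h_l$, multiply by $\alpha_k\alpha_l$ and sum. The claim follows from $\sum_{k,l}\alpha_k\alpha_l\|h_k-h_l\|\ge N(h)$. ∎

### A.3 Proof of Proposition 2

**Step 1: The weights.** We define these for any $\lambda\in[0,\delta/20]$. Put
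$$t_k=\frac{\nu_k}{1-\lambda},\qquad W_t(x)=e^{t\cdot x-\|t\|^2/2},\qquad M=\alpha^{-1+\delta/2}.$$
Then $t_k\sim\mathcal N(0,\sigma_k^2I_d)$ with $\sigma_k^2d\le2(1-8\delta/9)L$. On the event of Lemma 1,
$$\|t_k\|^2\le2(1-3\delta/4)L.\tag{4}$$
Call class $k$ *small* if $\alpha_k\le\alpha^{1-\delta/8}$. Every other class has $\|t_k\|^2\le CL\alpha^{\delta/8}$, and so $\|t_k\|\le C\epsilon$.

Call a point $x$ *regular* if
$$\big|\|x\|-\sqrt d\big|\le8\sqrt L\qquad\text{and}\qquad\max_kr_k(x)\le\alpha^{-\delta/8}.$$
Set $w_{ik}=0$ if $x_i$ is not regular. For regular $x_i$, set
$$w_{ik}=\begin{cases}W_{t_k}(x_i)\,\mathbf 1\{W_{t_k}(x_i)\le M,\ y_i\ne k\},&k\text{ small},\\1,&\text{otherwise}.\end{cases}$$
At regular points, a small class satisfies
$$p_k(x_i)\le\alpha^{1-\delta/4},\qquad p_k(x_i)w_{ik}\le\alpha^{\delta/4}.\tag{5}$$
Every class satisfies $r_k(x_i)w_{ik}\le\alpha^{-1+3\delta/8}$.

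**Step 2: Row and column sums.** Let $R_i=\sum_kp_k(x_i)w_{ik}$. Call row $i$ *good* if $|R_i-1|\le C_0\epsilon$, with $C_0$ as in Lemma 3, and *bad* otherwise. Irregular points give bad rows.

By Lemma 3 and Markov's inequality, with high probability at most $\alpha^8n$ rows are bad. Cauchy–Schwarz and Lemma 1(a) then give
$$\frac1n\sum_{i\text{ bad}}|u(x_i)|\le C\alpha^4\|u\|.\tag{6}$$
Reset $w_{ik}=0$, and hence $R_i=0$, on bad rows. Both $r_k$ and $r_kw_{ik}$ are at most $1/\alpha$. So (6) and Lemma 5 show that, with high probability, for all $k$ and $u$,
$$\frac1n\sum_ir_k(x_i)w_{ik}u(x_i)=u(\mu_k+t_k)+O(\epsilon\|u\|),\qquad\mathbb P_n(r_ku)=u(\mu_k)+O(\epsilon\|u\|).\tag{7}$$

**Step 3: Two bounds for each row.** Both $\Phi$ and $N$ are invariant under common shifts, so assume $\bar h=0$. With all functions evaluated at $x_i$, write
$$A_i=\log\sum_kp_ke^{h_k},\qquad c_i=\sum_kp_kh_k,\qquad D_i=\sum_{k,l}p_kp_l|h_k-h_l|.$$
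For any probability vector $q$, we have $A_i\ge\sum_kq_kh_k-\mathrm{KL}(q\|p)$. The choice $q_k=p_kw_{ik}/R_i$ gives
$$R_iA_i\ge\sum_kp_kw_{ik}(h_k-\log w_{ik})+R_i\log R_i.\tag{8}$$
This also holds when $R_i=0$, with $0\log0=0$.

Next let $e_k=\operatorname{sign}(h_k-c_i)$, and take $q_k=p_k\big(1+\frac\tau2(e_k-\sum_lp_le_l)\big)$. Then $\mathrm{KL}(q\|p)\le\chi^2(q\|p)\le\tau^2/4$. Since $\sum_kp_k|h_k-c_i|\ge D_i/2$, we obtain
$$A_i\ge c_i+\frac\tau4D_i-\frac{\tau^2}4.\tag{9}$$

**Step 4: Combining the bounds.** Let $s_i=1-(1-\lambda)R_i$. On good rows $|s_i-\lambda|\le C_0\epsilon$, and on bad rows $s_i=1$. If $C_1$ is large, then $s_i\ge\lambda/2$ for every $i$, and $n^{-1}\sum_is_i\le2\lambda$.

Add $(1-\lambda)$ times (8) to $s_i$ times (9). The left side is $A_i$. We average over $i$ and estimate each term on the right.

*Linear terms.* By (7),
$$\frac1n\sum_{i,k}p_kw_{ik}h_k=\sum_k\alpha_kh_k(\mu_k+t_k)+O(\epsilon N(h)).$$
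Lemma 1(a) gives $n^{-1}\sum_i|c_i|\le\sum_k\alpha_k\mathbb P_n(r_k|h_k|)\le CN(h)$. Using this on good rows, (6) on bad rows, and then (7),
$$\frac1n\sum_is_ic_i=\lambda\sum_k\alpha_kh_k(\mu_k)+O(\epsilon N(h)).$$
Because $h_k$ is affine,
$$(1-\lambda)h_k(\mu_k+t_k)+\lambda h_k(\mu_k)=h_k(\mu_k+\nu_k)=h_k(a_k)+O(\epsilon\|h_k\|).$$
The linear terms therefore cancel the last term of $\Phi$, up to $O(\epsilon N(h))$.

*Entropy terms.* Only small classes contribute to $\sum_kp_kw_{ik}\log w_{ik}$. For these, apply (7) to the affine function $u=\log W_{t_k}$. Its norm is $O(L)$, and its value at $\mu_k+t_k$ is $\|t_k\|^2/2+t_k\cdot\mu_k$. With Lemma 1(b), this yields
$$\frac{1-\lambda}n\sum_{i,k}p_kw_{ik}\log w_{ik}\le(1+2\lambda)\frac{Kd}{2n}+C\epsilon L.$$
Also, $R_i\log R_i\ge-C_0\epsilon$ on every row.

*Pairwise term.* Proposition 1 gives $\frac\tau{4n}\sum_is_iD_i\ge\kappa\lambda\tau N(h)/8$.

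Altogether,
$$\Phi(h)\ge\Big(\frac{\kappa\lambda\tau}8-C\epsilon\Big)N(h)-(1+2\lambda)\frac{Kd}{2n}-\frac{\lambda\tau^2}2-C\epsilon L.$$
For $C_1$ large, the coefficient of $N(h)$ is at least $\kappa\lambda\tau/16$. ∎

### A.4 Proof of Theorem 1

For (i), take $\lambda=\delta/20$ and $\tau=1$ in Proposition 2. Then $\Phi(h)\to\infty$ as $N(h)\to\infty$, so the MLE exists.

For (ii) and (iii), fix a class $k$ such that $L_k=\log(1/\alpha_k)$ exceeds a large constant and $d\ge2(1+\delta)n_kL_k$. Let $T$ be the set of unit vectors $z\in\mathbb R^n$ that sum to zero, are nonnegative on class $k$, and are nonpositive elsewhere.

The negative entries of $z\in T$ have the same total mass as the positive ones, which is at most $\sqrt{n_k}$. Hence
$$\xi\cdot z\le\big\|(\xi_i)_{y_i=k}\big\|+\sqrt{2L_kn_k}+\big\|\big((-\xi_i-\sqrt{2L_k})_+\big)_i\big\|.$$
Since $\mathbb E(\xi_1-s)_+^2\le e^{-s^2/2}$ for $s\ge0$,
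$$\mathbb E\max_{z\in T}\xi\cdot z\le\sqrt{n_k}\,\big(2+\sqrt{2L_k}\big)\le(1-\delta/4)\sqrt d.$$
Apply (F4) to the matrix $G$ with rows $g_i$, taking $s=\delta\sqrt d/16$. With probability at least $1-e^{-\delta^2d/512}$, we get $\min_{z\in T}\|G^\top z\|\ge\delta\sqrt d/8$.

Take one point in the convex hull of $\{g_i:y_i=k\}$ and one in the convex hull of the other $g_i$. Their difference is $G^\top z$, where $z/\|z\|\in T$ and $\|z\|\ge n_k^{-1/2}$. The two hulls are therefore at distance at least
$$\frac\delta8\sqrt{d/n_k}\ge\frac\delta8\sqrt{2L_k}>2B.$$
Since $\|x_i-g_i\|\le B$, the corresponding hulls of the $x_i$ are disjoint. So some affine $u_k$ is positive on class $k$ and negative on all other observations.

Adding $u_k$ to $\ell_k$ strictly increases every term of $\mathcal L$. Hence no maximizer exists, which proves (ii). For (iii), take a union bound over $K\le e^L$ classes and use the scores $(u_1,\dots,u_K)$. ∎

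### A.5 Proof of Theorem 2

By (1), $\hat h=\hat\ell-\ell^*$ minimizes $\Phi$, so $\Phi(\hat h)\le0$. Proposition 2 with $\lambda=\delta/20$ and $\tau=\min(1,\sqrt\eta)$ gives
$$N(\hat h)\le C(\eta/\tau+\tau)\le C(\sqrt\eta+\eta).$$
The same proposition with $\lambda=C_1\epsilon$ and $\tau=1$ gives $\Phi(\hat h)\ge-Kd/(2n)-C\epsilon L$.

For the matching upper bound, let $h^\circ_k=\log W_{\nu_k}$ for small classes and $h^\circ_k=0$ otherwise. By Lemma 1(b),
$$\sum_k\alpha_kh_k^\circ(a_k)=\frac{Kd}{2n}+O(\epsilon\sqrt L).$$
It remains to bound the average of $A_i=\log\sum_kp_k(x_i)e^{h^\circ_k(x_i)}$. Use the weights of Section A.3 with $\lambda=0$.

On bad rows, $A_i\le\sum_k|\nu_k\cdot x_i|$. By (4) and (6), these rows contribute at most $CK\alpha^4\sqrt L\le C\epsilon$.

On a good row, $e^{A_i}=R_i+U_i+V_i$. Here $U_i$ collects the terms with $k\ne y_i$ that were removed because $W_{\nu_k}(x_i)>M$. The term $V_i$ is that of class $y_i$ if this class is small, and is zero otherwise. Therefore
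$$A_i\le C_0\epsilon+U_i+\tfrac4\delta V_i^{\delta/4}.$$
By (11) below, $\mathbb E[U_i\mathbf 1\{x_i\text{ regular}\}]\le C\alpha^{\delta^2/27}$.

Let $k=y_i$. When $x_i$ is regular and (4) holds, (5) gives
$$\log V_i\le-\delta L/2+B\sqrt{2L}+\nu_k\cdot(g_i-\nu_k).$$
The vector $g_i-\nu_k$ is centered Gaussian, independent of $\nu_k$, with covariance at most $I_d$. So the expectation of $V_i^{\delta/4}$ on this event is at most $\exp(-\delta^2L/16+O(\sqrt L))$.

Markov's inequality now gives $n^{-1}\sum_iA_i\le C\epsilon$ with high probability. Hence
$$\Phi(\hat h)\le\Phi(h^\circ)\le-\frac{Kd}{2n}+C\epsilon\sqrt L.\tag{10}$$
This completes the proof. ∎

### A.6 Proof of Corollary 2

Here $\epsilon L\to0$, and $Kd/n$ is bounded away from zero. Part (a) is Theorem 2 with $\ell^*=0$.

For (b), Jensen's inequality, (7) and Lemma 1(b) give
$$\Phi(\hat h)\ge-\big(\max_k\|\nu_k\|+C\epsilon\big)N(\hat h).$$
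Compare this with (10), using $\max_k\|\nu_k\|^2=(1+o(1))Kd/n$.

For (c), take $v_i=\mu_{y_i}$, so that $\nu_k=a_k-\mu_k$. All classes are small, and $\ell^*_k(x)=\mu_k\cdot x-\|\mu_k\|^2/2$. Thus $\ell^*_k+h^\circ_k$ differs from $\ell^{\rm nm}_k$ by the constant $\mu_k\cdot\nu_k=O(\epsilon)$. By (10) and Theorem 2, $\mathcal L(\hat\ell)-\mathcal L(\ell^{\rm nm})\le Cn\epsilon L$. The likelihood equations for $\hat\ell$ show that this difference equals the sum of the divergences in (c). ∎

## B Technical lemmata

We keep the notation of Step 1 in Section A.3. The weights are those defined there, before bad rows are reset.

**Lemma 2.** *If $X=Z+\zeta$ with $\|\zeta\|\le2\sqrt L$, where $\zeta$ may depend on $Z$, then $\mathbb P(X\text{ is not regular})\le\alpha^{10}$.*

*Proof.* By (F1), $|\|Z\|-\sqrt d|\le6\sqrt L$ with probability at least $1-\alpha^{11}$. Also, $\log r_k(X)\le\log r_k(Z)+4B\sqrt L$. This exceeds $\delta L/8$ with probability at most $e^{-cL^2}$. Take a union bound over $K\le e^L$ classes. ∎

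**Lemma 3 (rows).** *There is a constant $C_0$ such that $\mathbb P(|R_i-1|>C_0\epsilon)\le\alpha^9$ for every $i$.*

*Proof.* By Lemma 2, we may assume that $x=x_i$ is regular. Condition on the pairs $(g_j,v_j)$ in class $y_i$. The vectors $t_k$ with $k\ne y_i$ remain independent Gaussians. For $s\in[1,2]$,
$$\mathbb EW_{t_k}(x)^s=(1+s\sigma_k^2)^{-d/2}\exp\frac{s^2\sigma_k^2\|x\|^2}{2(1+s\sigma_k^2)}=\exp\Big(\frac{s(s-1)}2\sigma_k^2d+O(\epsilon)\Big).$$
Here we used $\sigma_k^2\le2L/d$ and $|\|x\|^2-d|\le17\sqrt{dL}$. Taking $s=1$ gives $\mathbb EW_{t_k}(x)=1+O(\epsilon)$. Taking $s=1+\delta/6$ gives
$$\mathbb E\big[W_{t_k}(x)\mathbf 1\{W_{t_k}(x)>M\}\big]\le M^{-\delta/6}\,\mathbb EW_{t_k}(x)^{1+\delta/6}\le C\alpha^{\delta^2/27}.\tag{11}$$

By (5), omitting class $y_i$ costs at most $\alpha^{1-\delta/4}$. The conditional mean of $R_i$ is therefore $1+O(\epsilon)$. Its random summands are independent and lie in $[0,\alpha^{\delta/4}]$, so their total variance is at most $2\alpha^{\delta/4}$. By (F2), a deviation larger than $\alpha^{\delta/16}$ has probability at most $2\exp(-c\alpha^{-\delta/8})$. ∎

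**Lemma 4 (tilted means).** *Let $\Psi_k(t)=\int\tilde x\,W_tf_k\,d\gamma$. With high probability, $\Psi_k(t_k)=(1,\mu_k+t_k)+O(\epsilon)$ for all $k$.*

*Proof.* Let $\varphi=(f_k,\nabla f_k)$, and write $F(t)=\mathbb E\varphi(t+Z)=(F_0(t),F_1(t))$. Gaussian integration by parts gives
$$\Psi_k(t)=\big(F_0(t),\ tF_0(t)+F_1(t)\big),\qquad F(0)=(1,\mu_k).$$
By (4), it suffices to show that $\|F(t_k)-F(0)\|\le CL/\sqrt d$ with probability at least $1-\alpha^2$.

Write $\sigma=\sigma_k$ and $\gamma'=\mathcal N(0,(1+\sigma^2)I_d)$. Then
$$\chi^2(\gamma'\|\gamma)=(1-\sigma^4)^{-d/2}-1\le CL^2/d.$$
Since $\|\varphi\|\le(1+B)f_k$, (2) bounds $\varphi$ in $L^4(\gamma)$, and hence in $L^2(\gamma')$. By Cauchy–Schwarz,
$$\|\mathbb EF(t_k)-F(0)\|=\Big\|\int\varphi\,d(\gamma'-\gamma)\Big\|\le CL/\sqrt d.$$

Next, $F(t_k)=(T_\varrho\tilde\varphi)(t_k/\sigma)$, where $\tilde\varphi(x)=\varphi(\sqrt{1+\sigma^2}\,x)$ and $\varrho=\sigma/\sqrt{1+\sigma^2}$. The bounds in (F5) extend to vector-valued functions: the first because $T_\varrho$ is a positive operator, and the second coordinate by coordinate. Let $q=2L$, so that $\varrho\sqrt q\le2L/\sqrt d\le1$. Factoring $T_\varrho=T_{1/\sqrt q}\,T_{\varrho\sqrt q}$ gives
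$$\|F(t_k)-\mathbb EF(t_k)\|_{L^q}\le\varrho\sqrt q\,\|\varphi\|_{L^2(\gamma')}\le CL/\sqrt d.$$
By Markov's inequality, $e$ times this bound is exceeded with probability at most $e^{-q}=\alpha^2$. ∎

**Lemma 5 (columns).** *With high probability, for all $k$,*
$$\frac1n\sum_{i:\,x_i\text{ regular}}r_k(x_i)\tilde x_i=(1,\mu_k)+O(\epsilon),\qquad\frac1n\sum_ir_k(x_i)w_{ik}\tilde x_i=(1,\mu_k+t_k)+O(\epsilon).$$

*Proof.* If $k$ is not small, the second claim follows from the first, since $\|t_k\|\le C\epsilon$. We treat the other cases together.

- For the first claim, let $t=0$, $I=\{1,\dots,n\}$ and $\chi=0$.
- For the second, let $k$ be small. Condition on the pairs in class $k$, and assume that (4) and the conclusion of Lemma 4 hold for this class. Let $t=t_k$, $I=\{i:y_i\ne k\}$ and $\chi=1$.

Put $E=\{x\text{ regular}:W_t(x)\le M\}$ and $\omega=r_kW_t\mathbf 1_E$. Then $\omega\le M':=\alpha^{-1+3\delta/8}$. The sum in question is $S=n^{-1}\sum_{i\in I}\omega(x_i)\tilde x_i$, and its summands are independent.

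*The mean.* Let $X=t+Z$. Since $n^{-1}\sum_{i\in I}f_{y_i}=\bar f-\chi\alpha_kf_k$,
$$\mathbb ES=\mathbb E\big[\mathbf 1_E(X)\,(1-\chi p_k(X))\,f_k(X)\,(1,X)\big].$$
By Lemma 4 and (2), $\|f_k(X)\|_{L^4}\le C$. For unit $u$, we have $\|u(X)\|_{L^2}\le C\sqrt L$. Moreover, $\log W_t(X)=\|t\|^2/2+t\cdot Z$, so (4) and Lemma 2 give
$$\mathbb P(X\notin E)\le\alpha^{\delta^2/64}+\alpha^{10}.$$
When $\chi=1$, we also have $p_k\le\alpha^{1-\delta/4}$ on $E$. Hölder's inequality yields
$$\|\mathbb ES-\Psi_k(t)\|\le C\sqrt L\,\alpha^{\delta^2/256}\le C\epsilon.$$

*The fluctuation.* For unit $u$ and $j\ge2$,
$$\frac1n\sum_{i\in I}\mathbb E|\omega(x_i)u(x_i)|^j\le(M')^{j-1}\,\mathbb E\big[f_k(X)|u(X)|^j\big]\le(M')^{j-1}j!\,(C\sqrt L)^j.$$
Apply (F2) with $s=5d$ at each point of a $1/2$-net of the unit sphere of $\mathbb R^{d+1}$. The net can be chosen with at most $5^{d+1}$ points. With probability at least $1-e^{-d}$,
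$$\|S-\mathbb ES\|\le C\Big(\sqrt{M'Ld/n}+M'\sqrt L\,d/n\Big)\le C\epsilon,$$
because $M'd/n\le2L\alpha^{3\delta/8}$ by (3). Lemma 4 and a union bound over $k$ finish the proof. ∎
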